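\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\bfP{\mathbf P}
\def\bfE{\mathbf E}
\def\Ph{\widehat{\mathbb P}}
\def\Eh{\widehat{\mathbb E}}
\def\cE{\mathcal E}
\def\cN{\mathcal N}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cW{\mathcal W}
\def\riU{\operatorname{ri}\mathcal U}
\def\w{\omega}
\def\SW{\mathrm{SW}}
\def\NE{\mathrm{NE}}

\begin{document}

\title[Sharp tails for the conditioned beta RWRE]{Sharp tails and law of the iterated logarithm for conditioned random walk in a dynamic beta environment}
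\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conditioned on an atypical velocity, random walk in a dynamic i.i.d.\ beta environment wanders on the scale $N^{2/3}$. We determine its averaged tail probabilities. An explicit rate function gives an upper bound at every time. A lower bound matches it to leading order in the exponent, from typical fluctuations to large deviations and uniformly in the velocity. The rate function is cubic near its zero, and further out it becomes that of a classical random walk. As consequences we obtain the order of the fluctuations at all velocities, including the crossover from exponent $1/2$ to exponent $2/3$, the exact constant in the cubic tail, and a law of the iterated logarithm.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the path fluctuations of the beta random walk in a random environment (RWRE) conditioned on an atypical velocity. Bal\'azs, Rassoul-Agha and Sepp\"al\"ainen \cite{BRS} constructed this process and proved that its wandering exponent is $2/3$, the value of the Kardar--Parisi--Zhang (KPZ) class. We (i) identify its tail probabilities to leading order in the exponent, (ii) find the size of its fluctuations uniformly over all velocities, and (iii) prove a law of the iterated logarithm with an explicit constant. All three come from one two-sided estimate, Theorem \ref{th:main}.

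\subsection{Beta RWRE and its Doob transforms}

Fix $\alpha,\beta>0$ and put $\sigma=\alpha+\beta$. Under $\P$ the environment $\w=(\w_x)_{x\in\Z^2}$ is i.i.d.\ Beta$(\alpha,\beta)$. Under the quenched law $P^\w_x$ the walk $X$ starts at $x$, and from a site $x'$ it takes the step $e_1$ with probability $\w_{x'}$ and the step $e_2$ otherwise. Barraquand and Corwin \cite{BC} found that this model is exactly solvable. Its typical velocity is $\xi^*=(\alpha/\sigma,\beta/\sigma)$.

Let $\riU=\{(t,1-t):0<t<1\}$. By Theorems 2.1--2.3 of \cite{BRS}, for each $\xi\in\riU$ the limits
\[
B^\xi_{x,x'}=\lim_{N\to\infty}\bigl(\log P^\w_x\{X\text{ visits }z_N\}-\log P^\w_{x'}\{X\text{ visits }z_N\}\bigr),\qquad z_N/N\to\xi,
\]
exist almost surely. The walk conditioned to visit $z_N$ converges to the Markov chain whose $e_1$-step has probability $\kappa^\xi_x=\w_x\exp(-B^\xi_{x,x+e_1})$. This Doob transform has velocity $\xi$. Let $\bfP^\xi$ be its law from the origin, averaged over $\w$, and let
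\[
Y_N=X_N\cdot e_1-N\xi_1 .
\]
Under $\bfP^{\xi^*}$ the walk is a classical random walk. For fixed $\xi\ne\xi^*$, Theorem 2.5 of \cite{BRS} states that for large $r$ and small $\delta$,
\begin{equation}\label{old}
\bfP^\xi\{|Y_N|\ge rN^{2/3}\}\le Cr^{-3}\qquad\text{and}\qquad \bfP^\xi\{|Y_N|\ge\delta N^{2/3}\}\ge c .
\end{equation}

\subsection{Earlier work and methods}

The tails in \eqref{old} are those of the exit point of the stationary beta polymer, studied by Chaumont and Noack \cite{CN}. Landon and Sosoe \cite[Section 4]{LS} improved the upper bound to $Ce^{-cr^3}$; see also \cite{Xie}. Their argument rests on an identity of Rains \cite{Rains} and of Emrah, Janjigian and Sepp\"al\"ainen. Exit point bounds of this order for exponential last-passage percolation are in \cite{EJS,Bhatia}. These results do not identify the constant $c$. For the beta model they also require $\xi$ to stay away from $\xi^*$ and from the axes. In exponential last-passage percolation, sharp constants are known for point-to-point and point-to-line geodesics \cite{AB}, and laws of the iterated logarithm are known for passage times \cite{BBBK}.

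Near $\xi^*$ a crossover is expected at $|\xi-\xi^*|\approx N^{-1/4}$. This is the window in which quenched probabilities converge to the KPZ equation, as predicted in \cite{LT} and proved in \cite{DDP}. Exponents that interpolate between the diffusive and KPZ values were found for a semi-discrete polymer in \cite{MSV}.

Our upper bound also starts from the identity of Rains. Where \cite{EJS,LS} separate two partition functions with the Cauchy--Schwarz inequality, we use the Harris inequality \cite{Harris}, which turns out to lose nothing at leading order. This fails for deviations that cross $\xi^*$. There we compare with boundary data under which the averaged walk is exactly a classical random walk, an analogue of the random walking shocks of \cite{BFKR}.

The lower bound is a change of measure that bends the boundary data and plants a favorable path in the bulk. Planted paths describe upper tails in the directed landscape \cite{DDV}. The difficulty is to show that the planted path does not help the competing paths too much. We settle this with an exact formula for exit probabilities, Lemma \ref{lm:dual}. It is a beta version of the duality between geodesics and competition interfaces used in \cite{BCS}.

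\subsubsection*{Notation and conventions}
$\N=\{1,2,\dots\}$ and $|y|$ is the $\ell^1$ norm. The polygamma functions are $\psi_0=\Gamma'/\Gamma$ and $\psi_1=\psi_0'$. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ when both $A\lesssim B$ and $B\lesssim A$. Constants may depend on $\alpha$ and $\beta$. They do not depend on $\xi$ unless we say so. Results of \cite{BRS} are numbered as in its arXiv version.

\section{Results}

\subsection{The averaged rate function}\label{sec:rate}

For $z>0$ and $y=(a,b)\in[0,\infty)^2$ define
\[
u(z)=\psi_0(\alpha+z)-\psi_0(\sigma+z),\qquad v(z)=\psi_0(\alpha+z)-\psi_0(z),\qquad f_y=au+bv .
\]
An antiderivative of $f_y$ is
\[
F_y(z)=(a+b)\log\Gamma(\alpha+z)-a\log\Gamma(\sigma+z)-b\log\Gamma(z).
\]
We have $u'>0>v'$. By Lemma 2.6 of \cite{BRS}, $\varrho=-v'/u'$ decreases strictly from $\infty$ to $\alpha/\beta$. The chord slope
\[
\varrho(z,z')=\frac{v(z)-v(z')}{u(z')-u(z)},\qquad \varrho(z,z)=\varrho(z),
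\]
is the average of $\varrho$ between $z$ and $z'$ with weight $u'$. Hence it decreases strictly in each variable. From $\psi_0(z+1)=\psi_0(z)+1/z$ we get $\varrho(z,z+1)=p_1(z)/p_2(z)$, where
\[
p(z)=\Bigl(\frac{\alpha(\sigma+z)}{\sigma(\alpha+z)},\ \frac{\beta z}{\sigma(\alpha+z)}\Bigr)\in\riU .
\]
The rate function of a classical random walk with velocity $p$ is
\[
\cH(y\,|\,p)=a\log\frac{a}{|y|p_1}+b\log\frac{b}{|y|p_2}.
\]

Suppose $\xi_1>\xi_1^*$, and let $\lambda=\lambda(\xi)$ solve $\varrho(\lambda)=\xi_1/\xi_2$. For $y\in(0,\infty)^2$ with direction $\zeta=y/|y|$ define
\begin{equation}\label{J}
J_\xi(y)=\begin{cases}
\cH(y\,|\,p(\lambda)) &\text{if }\zeta_1\le p_1(\lambda+1),\\
\cH(y\,|\,p(\lambda-1)) &\text{if }\lambda>2\text{ and }\zeta_1\ge p_1(\lambda-2),\\
\bigl|F_y(\lambda)-2F_y(\lambda+t)+F_y(\lambda+2t)\bigr| &\text{otherwise.}
\end{cases}
\end{equation}
In the last case $t>-\lambda/2$ is the unique solution of
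\begin{equation}\label{t}
\varrho(\lambda+t,\lambda+2t)=a/b .
\end{equation}
It exists because $v(0+)=\infty$, and it satisfies $|t|<1$. For $\xi_1<\xi_1^*$ define $J_\xi$ by interchanging the two axes and $\alpha$ with $\beta$. Finally set $J_{\xi^*}(y)=\cH(y\,|\,\xi^*)$.

For $y=(a,b)\in\N^2$, the walk exits the rectangle $[0,a)\times[0,b)$ through the east side on the event
\[
\cE_y=\{X_{a+b-1}\cdot e_1\ge a\},
\]
and through the north side on its complement $\cN_y$. Let $\cD_y$ be the atypical one of the two: $\cD_y=\cE_y$ if $a/b\ge\xi_1/\xi_2$, and $\cD_y=\cN_y$ otherwise. The distance between the directions of $y$ and $\xi$ is measured by
\[
d=\bigl|\log(a/b)-\log(\xi_1/\xi_2)\bigr| .
\]

\begin{theorem}\label{th:main}
Fix $\alpha,\beta>0$.

{\rm(a)} For all $\xi\in\riU$ and $y\in\N^2$,
\[
\bfP^\xi(\cD_y)\le(6+4/\sigma)\,e^{-J_\xi(y)} .
\]
The prefactor can be replaced by $1$ if $\xi$ and $y$ lie strictly on the same side of the ray through $\xi^*$.

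{\rm(b)} For each $M<\infty$ there is $C=C(\alpha,\beta,M)$ such that, for all $\xi\in\riU$ and all $y\in\N^2$ with $a\wedge b\ge C$ and $d\le M$,
\[
\bfP^\xi(\cD_y)\ge\exp\bigl\{-J_\xi(y)-CJ_\xi(y)^{3/4}-C\bigr\}.
\]
\end{theorem}

The error in (b) depends on $J_\xi(y)$ alone. Thus $-\log\bfP^\xi(\cD_y)\sim J_\xi(y)$ whenever $J_\xi(y)\to\infty$ with $d$ bounded, however slowly and however $\xi$ varies. We do not claim that the exponent $3/4$ is optimal. Since $J_\xi$ is continuous and homogeneous of degree one, the averaged large deviations follow at once.

\begin{corollary}
For $\xi,\zeta\in\riU$ with $\zeta_1>\xi_1$,
\[
\lim_{N\to\infty}N^{-1}\log\bfP^\xi\{X_N\cdot e_1\ge N\zeta_1\}=-J_\xi(\zeta).
\]
For $\zeta_1<\xi_1$ the same limit holds for the event $\{X_N\cdot e_1\le N\zeta_1\}$.
\end{corollary}

\subsection{Fluctuation bounds at all velocities}

Put $h=|\xi_1-\xi_1^*|$ and $\nu=N\xi_1\xi_2$, and define
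\[
\Phi(r)=\min\Bigl\{\frac{r^2}{\nu},\ \frac{r^3}{h^2\nu^2}\Bigr\},
\]
where the second entry is omitted if $h=0$.

\begin{theorem}\label{th:unif}
There are constants $c,C>0$, depending only on $\alpha$ and $\beta$, such that the following holds for all $\xi\in\riU$ and $N$ with $\nu\ge C$, and for both signs. For $0\le r\le\nu/2$,
\[
c\,e^{-C\Phi(r)}\le\bfP^\xi\{\pm Y_N\ge r\}\le C\,e^{-c\Phi(r)} .
\]
For $r\ge\nu/2$ the probability is at most $Ce^{-cr}$. Consequently, for each $q>0$ and with constants depending also on $q$,
\begin{equation}\label{scale}
\bigl(\bfE^\xi|Y_N|^q\bigr)^{1/q}\asymp\nu^{1/2}+(h\nu)^{2/3}.
\end{equation}
\end{theorem}

For example, if $h=N^{-\gamma}$ with $\gamma>0$, the wandering exponent is $\max\{\frac12,\frac23(1-\gamma)\}$.

\subsection{Moderate deviations and the iterated logarithm}

Write $\xi_1(z)=\varrho(z)/(1+\varrho(z))$. For $\xi_1>\xi_1^*$ set
\[
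\Theta(\xi)=\frac4{27}\cdot\frac{\psi_1(\lambda)-\psi_1(\sigma+\lambda)}{\xi_1'(\lambda)^2},\qquad\lambda=\lambda(\xi),
\]
and extend $\Theta$ to $\xi_1<\xi_1^*$ by the same reflection as before.

\begin{theorem}\label{th:mdp}
Let $r_N/N^{2/3}\to\infty$ and $r_N/N\to0$. For both signs, and uniformly for $\xi$ in compact subsets of $\riU\setminus\{\xi^*\}$,
\[
\lim_{N\to\infty}\frac{N^2}{r_N^3}\log\bfP^\xi\{\pm Y_N\ge r_N\}=-\Theta(\xi).
\]
\end{theorem}

\begin{theorem}\label{th:lil}
Fix $\xi\in\riU\setminus\{\xi^*\}$. For $\P$-almost every $\w$, the Doob-transformed walk satisfies almost surely, for both signs,
\[
\limsup_{N\to\infty}\frac{\pm Y_N}{N^{2/3}(\log\log N)^{1/3}}=\Theta(\xi)^{-1/3}.
\]
\end{theorem}

\begin{remark}
The standard KPZ unit of length $w$ is given here by $w^3=2N^2\xi_1'(\lambda)^2/(\psi_1(\lambda)-\psi_1(\sigma+\lambda))$. In this unit the exponent in Theorem \ref{th:mdp} is $\frac8{27}(r_N/w)^3$. The value $8/27=0.296\ldots$ is consistent with the numerical decay rate $0.295$ of Pr\"ahofer and Spohn \cite{PS} for the stationary KPZ scaling function. See \cite{MT} for the interpretation of that function as the law of a polymer position.
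\end{remark}

Theorem \ref{th:main} is proved in Sections \ref{sec:upper} and \ref{sec:lower}, and the other theorems in Section \ref{sec:path}. For $\xi=\xi^*$, Theorem \ref{th:main} consists of the classical binomial bounds. By reflection it is then enough to treat $\xi_1>\xi_1^*$, which we assume in Sections \ref{sec:rect}--\ref{sec:lower} and in the appendix.

\section{Harmonic functions on a rectangle}\label{sec:rect}

\subsection{Two product measures}

Fix $y=(a,b)\in\N^2$. We recall the construction in Section 3 of \cite{BRS}, restricted to the rectangle with corners $0$ and $y$. Each horizontal edge carries a number in $(0,1)$ and each vertical edge a number in $(1,\infty)$. The unit square with southwest corner $x$ carries two numbers $W,\w_x\in(0,1)$. If $U,V,U',V'$ sit on its south, west, north and east edges, we require
\begin{equation}\label{inv}
U'=W+(1-W)\frac UV,\qquad V'=W\frac VU+1-W,\qquad \w_x=\frac{U(V-1)}{V-U}.
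\end{equation}
The map $(U,V,W)\mapsto(U',V',\w_x)$ is an involution. Hence a configuration is determined by its \emph{southwest data}, which are the south side, the west side and all the $W$. It is equally determined by its \emph{northeast data}, which are the north side, the east side and all the $\w_x$.

Since $UV'=VU'$, there is a function $G$ with $G(0)=1$ such that $G(x+e_i)/G(x)$ is the number on the edge from $x$ to $x+e_i$. Equations \eqref{inv} give
\begin{align}
G(x+e_1+e_2)&=W\,G(x+e_2)+(1-W)\,G(x+e_1),\label{back}\\
1/G(x)&=\w_x/G(x+e_1)+(1-\w_x)/G(x+e_2).\label{forw}
\end{align}

A horizontal variable $U$ has \emph{parameter} $z$ if $U\sim\mathrm{Beta}(\alpha+z,\beta)$. A vertical variable $V$ has parameter $z$ if $1/V\sim\mathrm{Beta}(z,\alpha)$. Then $\log U$ has mean $u(z)$ and variance $u'(z)$, and $\log V$ has mean $v(z)$ and variance $-v'(z)$. The densities of the laws with parameter $z'$ with respect to those with parameter $z$ are
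\begin{equation}\label{dens}
U^{z'-z}\exp\Bigl(-\int_z^{z'}u\Bigr)\qquad\text{and}\qquad V^{z-z'}\exp\Bigl(\int_z^{z'}v\Bigr).
\end{equation}
To couple different parameters, we realize each boundary variable as an increasing function of its own uniform random variable. Then $U$ increases with $z$ and $V$ decreases.

Under $\P^{\SW}_{z_1,z_2}$ the southwest data are independent, the south side has parameter $z_1$, the west side has parameter $z_2$, and the $W$ are Beta$(\alpha,\beta)$. Define $\P^{\NE}_{z_1,z_2}$ in the same way from the north side, the east side and the $\w_x$. We use two facts from Lemma 3.1, Proposition 3.3 and Theorem 3.6(c) of \cite{BRS}:
\begin{itemize}
\item $\P^{\SW}_{z,z}=\P^{\NE}_{z,z}$ for each $z>0$. We call this measure $\P_z$.
\item Under $\P_{\lambda(\xi)}$, the pair $(\w,\log G)$ has the law of $(\w,B^\xi_{0,\cdot})$ on the rectangle.
\end{itemize}

Let $\partial$ be the union of the north and east sides, ordered from $(0,b)$ through $y$ to $(a,0)$. Let $\tau$ be its hitting time. Let $Q$ be the law of the walk from $0$ whose $e_1$-step from $x$ has probability $\kappa_x=\w_x/U=(V-1)/(V-U)$. Averaging $Q$ under $\P_{\lambda(\xi)}$ gives $\bfP^\xi$ up to time $\tau$.

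For $x\in\partial$ let $R(x)=G(y)/G(x)$, the product of the edge variables between $x$ and $y$. For a path $\pi$ from $0$ that first meets $\partial$ at its endpoint $x$, \eqref{forw} gives
\begin{equation}\label{Q}
Q(\pi)=\frac{P^\w_0(\pi)}{G(x)}=\frac{P^\w_0(\pi)R(x)}{Z},\qquad Z:=E^\w_0[R(X_\tau)]=G(y).
\end{equation}

The moment formula in the next lemma is the identity of \cite{Rains,EJS,LS}. We also need the change of measure behind it.

\begin{lemma}\label{lm:RN}
For $z_1,z_2>0$,
\[
\frac{d\P^{\SW}_{z_2,z_1}}{d\P^{\NE}_{z_1,z_2}}=G(y)^{z_2-z_1}\exp\Bigl(-\int_{z_1}^{z_2}f_y\Bigr).
\]
In particular, $G(y)^{z_2-z_1}$ has mean $\exp\int_{z_1}^{z_2}f_y$ under both $\P^{\NE}_{z_1,z_2}$ and $\P^{\SW}_{z_1,z_2}$. Moreover, the average of $Q$ under $\P^{\SW}_{z+1,z}$ is, up to time $\tau$, the classical random walk with velocity $p(z)$.
\end{lemma}

\begin{proof}
Let $\Pi_S$ and $\Pi_E$ be the products of the variables on the south and east sides, so that $G(y)=\Pi_S\Pi_E$. By \eqref{dens}, the densities of the two measures with respect to $\P_{z_1}$ are
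\[
\Pi_S^{z_2-z_1}\exp\Bigl(-a\int_{z_1}^{z_2}u\Bigr)\qquad\text{and}\qquad\Pi_E^{z_1-z_2}\exp\Bigl(b\int_{z_1}^{z_2}v\Bigr).
\]
Their quotient is as claimed. Integrating the quotient and its reciprocal gives the two means.

For the last claim, $\int_z^{z+1}\psi_0=\log z$ gives
\begin{equation}\label{unit}
\int_z^{z+1}f_x=x_1\log\frac{\xi_1^*}{p_1(z)}+x_2\log\frac{\xi^*_2}{p_2(z)}.
\end{equation}
Under $\P^{\NE}_{z,z+1}$ the variable $R(x)$ is independent of $\w$ and has mean $\exp\int_z^{z+1}f_{y-x}$. So by \eqref{Q},
\[
\E^{\SW}_{z+1,z}Q(\pi)=\E^{\NE}_{z,z+1}\bigl[P_0^\w(\pi)R(x)\bigr]\exp\Bigl(-\int_z^{z+1}f_y\Bigr)=p_1(z)^{x_1}p_2(z)^{x_2}.\qedhere
\]
\end{proof}

\subsection{Exit probabilities in terms of the southwest data}

Write $G=G^{\mathrm S}+G^{\mathrm W}$, where both terms solve \eqref{back}. On the two axes they are given by $G^{\mathrm S}=G\wedge1$ and $G^{\mathrm W}=(G-1)^+$. Thus $G^{\mathrm W}$ vanishes on the south side, and $G^{\mathrm S}=1$ on the west side. Both are nonnegative. Put $q(x)=Q(\cE_x)$, with $q=1$ on the west side and $q=0$ on the south side.

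\begin{lemma}\label{lm:dual}
On every edge from $x-e_i$ to $x$,
\begin{equation}\label{dual}
G^{\mathrm W}(x)-G^{\mathrm W}(x-e_i)=q(x)\bigl(G(x)-G(x-e_i)\bigr).
\end{equation}
Consequently, if $x$ precedes $x'$ in $\partial\cap\N^2$ and $G(x)\ge2G(x')$, then
\begin{equation}\label{dual2}
Q(\cN_x)\le2\,\frac{G^{\mathrm S}(x)}{G(x)}\qquad\text{and}\qquad Q(\cE_{x'})\le2\,\frac{G^{\mathrm W}(x)}{G(x)}.
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{dual} holds on the axes. Suppose it holds on the south and west edges of the square with southwest corner $x$. Let $DG(x)=G(x+e_2)-G(x+e_1)$. The definition of $\kappa_x$ says that
\[
G(x+e_2)-G(x)=\kappa_xDG(x),\qquad G(x)-G(x+e_1)=(1-\kappa_x)DG(x).
\]
Therefore
\[
DG^{\mathrm W}(x)=\bigl[\kappa_xq(x+e_2)+(1-\kappa_x)q(x+e_1)\bigr]DG(x)=q(x+e_1+e_2)\,DG(x).
\]
The second equality is the Markov property at time $|x|$. By \eqref{back}, the increments of any solution along the north and east edges are $-(1-W)$ and $W$ times its $D$. This proves \eqref{dual} on those edges, and induction completes the proof.

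Along $\partial$ both $G$ and $q$ are nonincreasing. Summing \eqref{dual} between $x$ and $x'$ gives
\[
q(x')\le\frac{G^{\mathrm W}(x)-G^{\mathrm W}(x')}{G(x)-G(x')}\le q(x).
\]
The left inequality gives the second bound in \eqref{dual2}. Subtracting the right inequality from $1$ gives the first.
\end{proof}

\section{The upper bound}\label{sec:upper}

\subsection{Another form of the rate function}\label{sec:form}

Assume $d>0$, since otherwise $J_\xi(y)=0$. We speak of the \emph{east case} when $\cD_y=\cE_y$ and of the \emph{north case} when $\cD_y=\cN_y$. Let $n=1$ in the first two lines of \eqref{J} and $n=|t|$ in the third. Set
\[
\lambda'=\lambda-n\ \text{ in the east case},\qquad\lambda'=\lambda+n\ \text{ in the north case}.
\]
Let $I$ be the closed interval between $\lambda$ and $\lambda'$.

If $a/b>\alpha/\beta$, let $\mu>0$ solve $\varrho(\mu,\mu+n)=a/b$. Equivalently,
\[
f^*:=f_y(\mu)=f_y(\mu+n).
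\]
If $n<1$, then $[\mu,\mu+n]$ has endpoints $\lambda'$ and $2\lambda'-\lambda$. If $n=1$, then $y/|y|=p(\mu)$. The conditions in \eqref{J} therefore give
\begin{equation}\label{order}
\mu+n\le\lambda'\ \text{ in the east case},\qquad\lambda'\le\mu\ \text{ in the north case}.
\end{equation}
The function $f_y$ decreases up to the solution of $\varrho(z)=a/b$, which lies in $(\mu,\mu+n)$, and increases after it. So its minimum over $I$ is $f_y(\lambda')$, and $f_y(\lambda')\ge f^*$ with equality if $n<1$. Using \eqref{unit} when $n=1$, we obtain
\begin{equation}\label{J2}
J_\xi(y)=\int_If_y-\int_\mu^{\mu+n}f_y\qquad(a/b>\alpha/\beta).
\end{equation}

If $a/b\le\alpha/\beta$, we are in the north case with $n=1$. Here $f_y$ decreases to $f_y(\infty)=0$, and \eqref{unit} gives
\begin{equation}\label{J3}
J_\xi(y)=\int_If_y+\cH(y\,|\,\xi^*)\qquad(a/b\le\alpha/\beta).
\end{equation}

\subsection{Proof of Theorem \ref{th:main}(a)}

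\begin{proof}[The case $a/b>\alpha/\beta$]
Couple the measures $\P^{\NE}_{z_1,z_2}$ with a common $\w$. Split $Z$ in \eqref{Q} according to the side of exit:
\[
Z(z_1,z_2)=Z^{\mathrm N}(z_1)+Z^{\mathrm E}(z_2).
\]
Here $Z^{\mathrm N}$ increases with its parameter and $Z^{\mathrm E}$ decreases. By \eqref{order} and $n\le1$, in the east case
\[
Q(\cE_y)=\frac{Z^{\mathrm E}(\lambda)}{Z(\lambda,\lambda)}\le\frac{Z^{\mathrm E}(\lambda')}{Z(\lambda,\lambda')}\le\Bigl(\frac{Z^{\mathrm E}(\lambda')}{Z(\lambda,\lambda')}\Bigr)^n\le\frac{Z(\mu,\mu+n)^n}{Z(\lambda,\lambda')^n}.
\]
In the north case we get in the same way
\[
Q(\cN_y)\le\Bigl(\frac{Z^{\mathrm N}(\lambda')}{Z(\lambda',\lambda)}\Bigr)^n\le\frac{Z(\mu,\mu+n)^n}{Z(\lambda',\lambda)^n}.
\]

Every $Z(z_1,z_2)$ is nondecreasing in the uniform variables on the boundary. It is also nondecreasing in each $\w_x$. Indeed, $R$ increases along $\partial$ because $U<1<V$, and raising $\w_x$ moves $X_\tau$ stochastically forward along $\partial$. By the Harris inequality, a nondecreasing and a nonincreasing function of independent variables are negatively correlated. So the mean of each right-hand side is at most the product of the means of its two factors. By Lemma \ref{lm:RN} this product is
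\[
\exp\Bigl(\int_\mu^{\mu+n}f_y\Bigr)\exp\Bigl(-\int_If_y\Bigr)=e^{-J_\xi(y)}.\qedhere
\]
\end{proof}

\begin{proof}[The case $a/b\le\alpha/\beta$]
We now use the southwest data. Let $U_0,\dots,U_{a-1}$ be the south variables. By Lemma \ref{lm:dual}, $Q(\cN_y)$ is the value of $DG^{\mathrm S}/(DG^{\mathrm S}+DG^{\mathrm W})$ at $y-e_1-e_2$. As in the proof of that lemma, $DG^{\mathrm S}$ is a linear combination of the south decrements $U_0\cdots U_{i-1}(1-U_i)$, with nonnegative coefficients that depend only on the $W$. The term $DG^{\mathrm W}>0$ does not involve the south side. Hence
\[
Q(\cN_y)=\frac S{1+S},\qquad S=\sum_{i<a}c_i\,U_0\cdots U_{i-1}(1-U_i),
\]
where the $c_i\ge0$ depend only on the west side and the $W$. Condition on the $c_i$.

Let $U_i\le\bar U_i$ be the coupled variables with parameters $\lambda$ and $\lambda+1$. Define
\[
A_i=c_i\bar U_0\cdots\bar U_{i-1}(1-U_i),\qquad\bar A_i=c_i\bar U_0\cdots\bar U_{i-1}(1-\bar U_i),\qquad\bar S=\sum_{i<a}\bar A_i .
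\]
Then $S\le\sum_iA_i$. For every $r\ge0$,
\begin{equation}\label{trunc}
\E[1\wedge r(1-U_i)]\le C_0\,\E[1\wedge r(1-\bar U_i)],\qquad C_0=\frac{\E[1-U_i]}{\E[1-\bar U_i]}=\frac{\sigma+\lambda+1}{\sigma+\lambda}.
\end{equation}
To see this, bias the two laws by $1-x$. They become Beta$(\alpha+\lambda,\beta+1)$ and the stochastically larger Beta$(\alpha+\lambda+1,\beta+1)$, while $(1\wedge r(1-x))/(1-x)$ is nondecreasing in $x$.

Let $T$ be the first $i$ with $\bar A_0+\dots+\bar A_i\ge1$, and $T=\infty$ if there is none. The event $\{i\le T\}$ is determined by the variables with index below $i$. So \eqref{trunc} gives
\begin{align*}
\E[1\wedge S]&\le\P(T<\infty)+\E\sum_{i\le T}1\wedge A_i\\
&\le\P(T<\infty)+C_0\,\E\sum_{i\le T}1\wedge\bar A_i\le(1+2C_0)\,\E[1\wedge\bar S].
\end{align*}
Since $\frac12(1\wedge S)\le S/(1+S)\le1\wedge S$ and $C_0\le1+1/\sigma$,
\[
\bfP^\xi(\cN_y)\le(6+4/\sigma)\,\E^{\SW}_{\lambda+1,\lambda}Q(\cN_y).
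\]

By Lemma \ref{lm:RN}, the last mean is the probability of $\cN_y$ for the classical walk with velocity $p=p(\lambda)$. Let $\zeta=y/|y|$, so that $\zeta_1<p_1$. On $\cN_y$ the mean-one martingale $(\zeta_1/p_1)^{X\cdot e_1}(\zeta_2/p_2)^{X\cdot e_2}$ is at least $e^{\cH(y|p)}$ at time $\tau$. Hence this probability is at most $e^{-\cH(y|p)}=e^{-J_\xi(y)}$.
\end{proof}

\section{The lower bound}\label{sec:lower}

In this section $0<d\le M$, and constants may depend on $M$. Abbreviate $J=J_\xi(y)$.

\subsection{Scales}

Let $s=\log\varrho$ and $s_y=\log(a/b)$, so that $d=|s_y-s(\lambda)|$. Put
\[
\ell=\frac\lambda{1+\lambda},\qquad\Lambda=\frac{bd^2}\ell,\qquad\delta=\frac\Lambda{\sqrt J}.
\]
The differences of free energies that we need to overcome have size $\Lambda$, and their fluctuations have size $\delta$. Call $z$ \emph{admissible} if $|s(z)-s(\lambda)|\le Ld$, where $L$ is a constant. The following estimates are proved in Appendix \ref{app}.

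\begin{lemma}\label{lm:scale}
For every sufficiently large $L$ the following hold, with constants that may depend on $L$.
\begin{enumerate}
\item[(a)] $J\asymp n\Lambda\asymp bd^3/(h^2+d)$ and $a\asymp b/\ell^2$.
\item[(b)] All points of $I$ are admissible. So are those of $[\mu,\mu+n]$ when $a/b>\alpha/\beta$. If $n<1$, then $s(\mu)-s(\mu+n)\asymp d$. If $n=1$, then $\ell\asymp1$.
\item[(c)] For admissible $z$ and $z'$ we have $z/(1+z)\asymp\ell$, $n\lesssim z$, $n|s'(z)|\lesssim d$, and
\begin{gather*}
a|u(z)-u(z')|\asymp b|v(z)-v(z')|\asymp(b/\ell)\,|s(z)-s(z')|,\\
da\,u'(z)+db\,|v'(z)|+|f_y'(z)|\lesssim\delta^2 .
\end{gather*}
\item[(d)] $J_\xi$ is continuous and piecewise smooth, with $a|\partial_aJ|+b|\partial_bJ|\lesssim J/d$.
\end{enumerate}
\end{lemma}

Fix such an $L$. Until Section \ref{sec:finish} we assume that $J$ exceeds a large constant, chosen after all the others. By (a), $\delta\gtrsim\sqrt J$ and $da\gtrsim db\gtrsim J$. For a constant $L_1$ define the window
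\[
\cW=\{x\in\partial:\ x_1\ge(1-L_1d)a,\ x_2\ge(1-L_1d)b\}.
\]

\begin{lemma}\label{lm:window}
If $L_1$ is large enough, every law of the northeast data with relative entropy at most $2J$ with respect to $\P_\lambda$ gives probability at least $0.99$ to the event $\{Q(X_\tau\in\cW)\ge\frac12\}$.
\end{lemma}

\begin{proof}
If $L_1d\ge1$, then $\cW=\partial$. Otherwise let
\[
x=(\lceil(1-L_1d/2)a\rceil,b),\qquad x'=(a,\lceil(1-L_1d/2)b\rceil).
\]
For large $L_1$ these points lie on opposite sides of the ray through $\xi$, at distances between $L_1d/4$ and $2$ from it. Also $\{X_\tau\notin\cW\}\subset\cD_x\cup\cD_{x'}$. By Theorem \ref{th:main}(a) and Lemma \ref{lm:scale}(a),
\[
\bfP^\xi\{X_\tau\notin\cW\}\le Ce^{-cL_1^2J},
\]
with $c$ and $C$ independent of $L_1$. Now apply the entropy inequality
\[
P'(A)\le\frac{\mathrm{Ent}(P'|P)+\log2}{\log(1/P(A))}
\]
to the two joint laws of the data and the walk. Under the new law $Q(X_\tau\notin\cW)$ has mean $O(L_1^{-2})$, and Markov's inequality finishes the proof.
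\end{proof}

Fix such an $L_1$.

\begin{lemma}\label{lm:conc}
For admissible $z$, $\ \E_z\max_{x\in\cW}|\log G(x)-f_x(z)|\lesssim\delta$.
\end{lemma}

\begin{proof}
Let $\theta=1/\delta\asymp n/\sqrt J$. By Lemma \ref{lm:scale}(c), $\theta\le1\wedge(z/2)$, and $s$ varies by at most $d$ on $[z-\theta,z+\theta]$. So $|f_y'|\lesssim\delta^2$ on this interval. In the coupling of Section \ref{sec:upper} we have $Z(z,z)\le Z(z,z+\theta)+Z(z-\theta,z)$. Hence Lemma \ref{lm:RN} gives
\[
\E_z\,G(y)^\theta\le\exp\int_z^{z+\theta}f_y+\exp\int_{z-\theta}^zf_y\le Ce^{\theta f_y(z)}.
\]
Thus $\E_z(\log G(y)-f_y(z))^+\lesssim\delta$. Since $\E_z\log G(y)=f_y(z)$, the claim holds at $x=y$. Along each of the two sides of $\cW$ the increments of $\log G$ are i.i.d. Their total variance is $O(\delta^2)$ by Lemma \ref{lm:scale}(c). Doob's inequality completes the proof.
\end{proof}

We divide $\partial$ into blocks. Put $K=J^{1/4}$ and $\Delta=\Lambda/K$, so that
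\[
\Delta=K\delta,\qquad n\Delta\asymp J^{3/4}.
\]
Let $m_1$ and $m_2$ be any integers within a factor $2$ of $da/K$ and $db/K$. The grid points are
\[
y_k=y+km_1e_1\quad(k\le0),\qquad y_k=y-km_2e_2\quad(k\ge0).
\]
They cut $\cW\setminus\{y\}$ into $O(K)$ blocks. A block does not contain its endpoint nearer to $y$. By Lemma \ref{lm:scale}(c), for admissible $z$ and $z'$,
\begin{equation}\label{slope}
m_1|u(z)-u(z')|\asymp m_2|v(z)-v(z')|\asymp\Delta\,|s(z)-s(z')|/d\lesssim\Delta .
\end{equation}

\subsection{Bending the boundary data}

For $x\in\partial$ let $\varphi(x)=\min_If_x$, attained at $z(x)\in I$. Note that $z(y)=\lambda'$. The \emph{active side} is the north side in the east case and the east side in the north case. Under the \emph{bent law} the variables on $\partial$ are independent. An edge from $x-e_i$ to $x$ on the active side has parameter $z(x)$, and the other side has parameter $\lambda$.

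\begin{lemma}\label{lm:bend}
Under the bent law, for all $x\in\partial$,
\begin{equation}\label{meanR}
\E\log R(x)\le f_y(\lambda')-\varphi(x)+C\delta .
\end{equation}
Its log-likelihood ratio with respect to the constant parameter $\lambda$ has, under the bent law, standard deviation $O(n\delta)$ and mean at most $\int_If_y-nf_y(\lambda')+Cn\delta$.
\end{lemma}

\begin{proof}
Consider the east case and write $z_i=z((i,b))$. By minimality,
\[
u(z_i)\le\varphi((i,b))-\varphi((i-1,b)).
\]
Summing over $i$ gives \eqref{meanR} on the north side. On the east side use $v(\lambda)\le v(\lambda')$ and $\varphi(x)\le f_x(\lambda')$.

By \eqref{dens}, the relative entropy of parameter $z_i$ with respect to $\lambda$ is $\int_{z_i}^\lambda(\lambda-z)u'(z)\,dz$. For $z$ in the interior of $I$, the inequality $z_i<z$ holds exactly when $i>b\varrho(z)$. This is true for at most $a-b\varrho(z)+1$ edges. Since $f_y'=u'\cdot(a-b\varrho)$, the total entropy is at most
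\[
\int_I(\lambda-z)f_y'(z)\,dz+n|u(\lambda)-u(\lambda')|=\int_If_y-nf_y(\lambda')+O\Bigl(\frac{n\Lambda}{da}\Bigr).
\]
The error is $O(n\delta)$ because $da\gtrsim J$. Only $O(da)$ edges have a changed parameter. So the variance of the log-likelihood ratio is $\sum_i(\lambda-z_i)^2u'(z_i)\lesssim n^2\delta^2$.

The north case is the same with the two sides interchanged. The entropy of an east edge with parameter $z_j$ is $\int_\lambda^{z_j}(z-\lambda)|v'(z)|\,dz$. At most $b-a/\varrho(z)+1$ edges have $z_j>z$, and $-f_y'=|v'|\cdot(b-a/\varrho)$.
\end{proof}

\subsection{Deviations that do not reach the typical direction}

\begin{proposition}\label{pr:same}
There are constants $k_0\in\N$ and $L_2$ with the following property. Suppose $J$ is large and $s_y-\log(\alpha/\beta)\ge L_2d/K$. Let $\mathcal T=\cE_{y_{-k_0-2}}$ in the east case and $\mathcal T=\cN_{y_{k_0+2}}$ in the north case. Then
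\[
\bfP^\xi(\mathcal T)\ge\exp(-J-CJ^{3/4}).
\]
\end{proposition}

\begin{proof}
The event $\mathcal T$ fails exactly when $X_\tau$ is on the active side, more than $k_0+2$ blocks from $y$. Until the last step, constants do not depend on $k_0$ or $L_2$.

\smallskip
\emph{Step 1. The change of measure.}
Take an auxiliary configuration with law $\P^{\SW}_{\mu+n,\mu}$. We write $G$ for its function and $\widetilde Q$ for its walk. Keep its environment $\w$, and combine it with a second, independent set of variables on $\partial$. The symbols $R$, $Z$ and $Q$ refer to $\w$ with this second set.

The second set has the bent law, with one modification if $n<1$. In that case the edges in blocks $3,\dots,k_0+2$ of the active side, counted from $y$, receive the parameter $2\lambda'-\lambda$. Call the resulting measure $\Ph$. By \eqref{slope} and Lemma \ref{lm:scale}(b), the modification adds $O(k_0n\Delta)$ to the entropy. It also lowers $\Eh\log R(x)$ by at least $g=ck_0\Delta$ at every exit point $x$ at which $\mathcal T$ fails. The standard deviation of the boundary log-likelihood ratio is still $O(n\delta)$. If $n=1$, put $g=0$.

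The reference measure has auxiliary law $\P^{\NE}_{\mu,\mu+n}$ and constant parameter $\lambda$ in the second set. Under it the mean of $Q$ is $\bfP^\xi$. Let $\mathcal L$ be the log-likelihood ratio of $\Ph$ with respect to it. By Lemma \ref{lm:RN}, $\mathcal L$ is the sum of the boundary term and $n\log G(y)-\int_\mu^{\mu+n}f_y$.

Let $G^z$ be the function built from southwest data with parameter $z$ on both sides, coupled to the auxiliary configuration with the same $W$. It has law $\P_z$. Since \eqref{back} preserves order, comparison on the axes gives
\begin{equation}\label{comp}
\begin{gathered}
G^\mu\vee G^{\mu+n}\le G\le G^\mu+G^{\mu+n},\\
G^{\mathrm S}\le G^z\ \text{ for }z\ge\mu+n,\qquad G^{\mathrm W}\le G^z\ \text{ for }z\le\mu .
\end{gathered}
\end{equation}
Hence $\Eh|\log G(y)-f^*|\lesssim\delta$ by Lemma \ref{lm:conc}. With Lemma \ref{lm:bend} and \eqref{J2} this gives $\Eh|\mathcal L-\Eh\mathcal L|\lesssim n\delta$ and
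\[
\Eh\mathcal L\le J-n\bigl(f_y(\lambda')-f^*\bigr)+Ck_0n\Delta\le2J .
\]

\smallskip
\emph{Step 2. The good event.}
For each block $B$ choose a point $x\in B$ and put $z_B=z(x)$. If $C$ is large, all of the following hold with $\Ph$-probability at least $\frac12$.
\begin{enumerate}
\item[(i)] For $x\in\cW$ and $z\in\{\mu,\mu+n\}$, we have $|\log G^z(x)-f_x(z)|\le C\delta$ and $|\log R(x)-\Eh\log R(x)|\le C\delta$.
\item[(ii)] For $x\in\cW$ and every block $B$, $\log G^{z_B}(x)\le f_x(z_B)+C\Delta$.
\item[(iii)] $\mathcal L\le J-n(f_y(\lambda')-f^*)+Ck_0n\Delta$.
\item[(iv)] $Q(X_\tau\in\cW)\ge\frac12$.
\item[(v)] If $n=1$, then $\widetilde Q(\cE_{y_{-1}}\cap\cN_{y_2})\ge\frac12$.
\end{enumerate}
Item (i) follows from Lemma \ref{lm:conc} and Doob's inequality. For (ii), use Lemma \ref{lm:conc}, Markov's inequality, $\Delta=K\delta$, and a union bound over the $O(K)$ blocks. Items (iii) and (iv) follow from Step 1 and Lemma \ref{lm:window}. For (v), Lemma \ref{lm:RN} shows that the average of $\widetilde Q$ is a classical walk with velocity $p(\mu)=y/|y|$. Here $a\asymp b$, so this walk exits within distance of order $\sqrt b$ from $y$, whereas $m_1\asymp m_2\asymp K\sqrt b$.

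From now on we work on this event.

\smallskip
\emph{Step 3. The auxiliary walk.}
By (i) and \eqref{comp},
\begin{equation}\label{logG}
\log G(x)=\max\{f_x(\mu),f_x(\mu+n)\}+O(\delta)\qquad\text{for }x\in\cW.
\end{equation}
From $y_k$ to $y_{k+1}$ the maximum drops by at least $\min\{m_1|u(z)|,m_2v(z)\}$ with $z=\mu+n$. By \eqref{A2} and Lemma \ref{lm:scale}, this is at least $c\Delta/(d(1+\mu))$. By \eqref{A3}, the inequality $s(\mu)>s_y$, and our hypothesis, $1/(1+\mu)\gtrsim L_2d/K$. So the drop is at least $cL_2\delta$.

Choose $L_2$ so large that $G(y_k)\ge2G(y_{k+1})$ for consecutive grid points in $\cW$. Then \eqref{dual2} gives, for grid points in $\cW\cap\N^2$,
\begin{equation}\label{tails}
\widetilde Q(\cN_{y_k})\le2\frac{G^{\mathrm S}(y_k)}{G(y_k)}\quad(k\le-1),\qquad\widetilde Q(\cE_{y_k})\le2\frac{G^{\mathrm W}(y_{k-1})}{G(y_{k-1})}\quad(k\ge1).
\end{equation}
Combine this with \eqref{comp}, (i) and $f_y(\mu)=f_y(\mu+n)$ to get
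\begin{align*}
\log\widetilde Q(\cN_{y_{-1}})&\le-m_1\bigl(u(\mu+n)-u(\mu)\bigr)+C\delta,\\
\log\widetilde Q(\cE_{y_2})&\le-m_2\bigl(v(\mu)-v(\mu+n)\bigr)+C\delta .
\end{align*}
If $n<1$, both bounds are at most $-c\Delta$, by \eqref{slope} and Lemma \ref{lm:scale}(b). So the conclusion of (v) holds for every $n$.

\smallskip
\emph{Step 4. Comparing the contributions to $Z$.}
By \eqref{Q} for the auxiliary configuration, a set $A\subset\partial$ contributes to $Z$ the amount
\[
Z(A)=\sum_{x\in A}\widetilde Q(X_\tau=x)\,G(x)R(x).
\]
Let $A_0$ be the part of $\partial$ from $y_{-1}$ to $y_2$. On $A_0$ we have $\log(GR)\ge f^*-C\Delta$, by \eqref{logG}, (i) and \eqref{slope}. With Step 3 this gives
\begin{equation}\label{near}
Z(A_0)\ge e^{f^*-C\Delta}.
\end{equation}

Now let $B$ be a block on which $\mathcal T$ fails, and let $y_k$ be its endpoint nearer to $y$. In the east case $\{X_\tau\in B\}\subset\cN_{y_k}$, and $z_B\ge\mu+n$ by \eqref{order}. In the north case $\{X_\tau\in B\}\subset\cE_{y_k}$ and $z_B\le\mu$. In both cases \eqref{tails} and \eqref{comp} give
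\[
\widetilde Q(X_\tau\in B)\le2\,G^{z_B}(x')/G(x')
\]
for a grid point $x'$ within two blocks of every $x\in B$. For such $x$, use (ii), \eqref{logG} and \eqref{slope} to get
\[
\log\bigl(\widetilde Q(X_\tau\in B)\,G(x)\bigr)\le f_x(z_B)+C\Delta\le\varphi(x)+C\Delta .
\]
On the other hand, $\log R(x)\le f_y(\lambda')-\varphi(x)-g+C\delta$ by \eqref{meanR}, Step 1 and (i). Let $A_1$ be the union of these blocks. There are $O(K)$ of them and $\log K\lesssim\Delta$, so
\begin{equation}\label{far}
Z(A_1)\le e^{f_y(\lambda')-g+C\Delta}.
\end{equation}

\smallskip
\emph{Step 5. Conclusion.}
By (iv), \eqref{near} and \eqref{far},
\[
Q(\mathcal T)\ge\frac12\cdot\frac{Z(A_0)}{Z(A_0)+Z(A_1)}\ge\frac14\min\bigl\{1,\ e^{f^*-f_y(\lambda')+g-C\Delta}\bigr\}.
\]
If $n<1$, then $f^*=f_y(\lambda')$. We fix $k_0$ so large that $g\ge C\Delta$, and then $Q(\mathcal T)\ge\frac14$. If $n=1$, then $\Delta\asymp J^{3/4}$, and the term $f^*-f_y(\lambda')$ cancels against the one in (iii). In both cases
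\[
Q(\mathcal T)e^{-\mathcal L}\ge\exp(-J-CJ^{3/4})
\]
on the good event. Since $\bfP^\xi(\mathcal T)=\Eh[Q(\mathcal T)e^{-\mathcal L}]$, the proposition follows.
\end{proof}

\subsection{Deviations across the typical direction}

\begin{proposition}\label{pr:cross}
If $J$ is large and $a/b\le\alpha/\beta$, then $\bfP^\xi(\cN_y)\ge\exp(-J-CJ^{3/4})$.
\end{proposition}

\begin{proof}
Here $n=1$, $a\asymp b$, $h\lesssim d$ and $\Delta\asymp J^{3/4}$. Under $\Ph$ let $\w$ be i.i.d., and let the variables on $\partial$ be independent of $\w$ with the bent law. By Lemma \ref{lm:bend}, \eqref{J3} and $f_y(\lambda')\ge0$, the relative entropy is at most $2J$.

For each block $B$ choose $z_B$ as before. Build a configuration with law $\P_{z_B}$ from the same $\w$ and new variables on $\partial$, and call its function $G_B$. By \eqref{Q}, $\sum_xP_0^\w(X_\tau=x)/G_B(x)=1$. So the contribution of $B$ to $Z$ is at most $\max_{x\in B}G_B(x)R(x)$. Now apply Lemmas \ref{lm:window}--\ref{lm:bend} and \eqref{slope}, with a union bound over the blocks as in Step 2 above. With $\Ph$-probability at least $0.9$,
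\begin{equation}\label{three}
Z\le Z_*:=e^{f_y(\lambda')+C\Delta},\qquad R(y_{-1})\ge e^{-C\Delta},\qquad\mathcal L\le\int_If_y-f_y(\lambda')+C\Delta,
\end{equation}
where $\mathcal L$ is the log-likelihood ratio. The second bound uses $m_1|u(\lambda)|\lesssim m_1h\lesssim\Delta$.

Let $\mathcal G$ be the set of boundary configurations for which the last two bounds in \eqref{three} hold and the first has conditional probability at least $\frac12$. Then $\Ph(\mathcal G)\ge0.8$. Fix a configuration in $\mathcal G$. Since $R$ increases along $\partial$,
\[
Q(\cN_y)\ge\frac{e^{-C\Delta}}{Z_*}\bigl(P_0^\w(\cN_y)-P_0^\w(\cN_{y_{-1}})\bigr)\mathbf 1\{Z\le Z_*\}.
\]
Both $P_0^\w(\cN_y)$ and the indicator are nonincreasing in $\w$. By the Harris inequality, the mean of the right-hand side over $\w$ is at least
\begin{equation}\label{har}
\frac{e^{-C\Delta}}{Z_*}\Bigl(\tfrac12\,\bfP^{\xi^*}(\cN_y)-\bfP^{\xi^*}(\cN_{y_{-1}})\Bigr).
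\end{equation}

These are binomial probabilities. Write $\cH=\cH(y\,|\,\xi^*)$, which is at most $J$ by \eqref{J3}. Stirling's formula gives $\bfP^{\xi^*}(\cN_y)\ge c(1+\cH)^{-1/2}e^{-\cH}$. The function $a'\mapsto\cH((a',b)\,|\,\xi^*)$ has nonpositive derivative at $a$, and its second derivative is at least $c/b$ on $(0,a]$. So Chernoff's bound gives
\[
\bfP^{\xi^*}(\cN_{y_{-1}})\le e^{-\cH-cm_1^2/b}\le e^{-\cH-c\sqrt J}.
\]
Hence \eqref{har} is at least $\exp(-\cH-f_y(\lambda')-C\Delta)$. Multiply by $e^{-\mathcal L}$, integrate over $\mathcal G$, and use \eqref{J3}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}(b)}\label{sec:finish}

\begin{proof}
We use the results above with $M+2$ in place of $M$. To \emph{move $y$ outward} means to increase $a$ if $\cD_y=\cE_y$, and to increase $b$ otherwise. This shrinks $\cD_y$.

It is enough to treat $J\ge J_0$ for a large constant $J_0$. Indeed, if $J<J_0$, move $y$ outward one unit at a time. When $a\wedge b$ is large, Lemma \ref{lm:scale}(a) shows that $J$ reaches $J_0$ before $d$ exceeds $M+1$. By Lemma \ref{lm:scale}(d), each step changes $J$ by a bounded amount. The bound at the new point then gives $\bfP^\xi(\cD_y)\ge c$.

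So let $J\ge J_0$, and put $m_1=\lceil da/K\rceil$ and $m_2=\lceil db/K\rceil$. Let $y'=y+(k_0+2)m_1e_1$ in the east case and $y'=y+(k_0+2)m_2e_2$ in the north case. By Lemma \ref{lm:scale}(d), passing from $y$ to $y'$ multiplies each of $a$, $b$, $d$ and $J$ by $1+O(1/K)$. In particular $J_\xi(y')\le J+CJ^{3/4}$. If $y'$ satisfies the hypothesis of Proposition \ref{pr:same}, its event $\mathcal T$ is $\cD_y$ and we are done.

Otherwise we are in the north case, and $s_y-\log(\alpha/\beta)\le Cd/K$. Move $y$ outward to the first point $y''$ whose coordinate ratio is at most $\alpha/\beta$, possibly $y''=y$. This takes $O(db/K)$ steps, so again $J_\xi(y'')\le J+CJ^{3/4}$. Proposition \ref{pr:cross} at $y''$ completes the proof.
\end{proof}

\section{Path fluctuations}\label{sec:path}

Theorem \ref{th:main} applies to the position at time $N$ through the identities
\begin{equation}\label{conv}
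\{X_N\cdot e_1\ge k\}=\cE_{(k,N+1-k)},\qquad\{X_N\cdot e_1\le k\}=\cN_{(k+1,N-k)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:unif}]
The case $\xi=\xi^*$ is classical, so assume $\xi_1>\xi_1^*$. Then $N\xi_2\asymp\nu$. Let $4\le r\le\nu/2$. By \eqref{conv}, $\{\pm Y_N\ge r\}=\cD_y$ for a point $y$ whose coordinates are within $1$ of $(N\xi_1\pm r,N\xi_2\mp r)$. For this point $b\asymp\nu$ and $d\asymp r/\nu$. Hence $J_\xi(y)\asymp\Phi(r)$ by Lemma \ref{lm:scale}(a), and Theorem \ref{th:main} gives both bounds. They extend to $r<4$ by monotonicity, since $\Phi(4)$ is bounded.

As $\Phi(\nu/2)\asymp\nu$, monotonicity also gives the bound $Ce^{-cr}$ for $\nu/2\le r\le2N\xi_2$. For larger $r$ only the minus sign is possible. The event is then empty, or equal to $\cN_{(a,b)}$ with $b\ge r$ and $a\le a':=\lfloor b\xi_1/(2\xi_2)\rfloor$. It is contained in $\cN_{(a',b)}$, and $J_\xi((a',b))\asymp b$ by Lemma \ref{lm:scale}(a).

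Finally let $w=\nu^{1/2}+(h\nu)^{2/3}$. Then $\Phi(w)\lesssim1$, and $\Phi(r)\ge(r/w)^2$ for $r\ge w$. Integrating the tails gives \eqref{scale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mdp}]
Assume $\xi_1>\xi_1^*$ and let $\zeta\in\riU$ tend to $\xi$. The third line of \eqref{J} applies, with $t\to0$. Put $A(z)=u'(z)-v'(z)=\psi_1(z)-\psi_1(\sigma+z)$. Then
\[
f_\zeta'(z)=A(z)\bigl(\zeta_1-\xi_1(z)\bigr).
\]
Equation \eqref{t} says that $f_\zeta'$ has integral zero between $\lambda+t$ and $\lambda+2t$. Therefore $\zeta_1-\xi_1=\frac32\xi_1'(\lambda)t+O(t^2)$, and
\begin{align*}
J_\xi(\zeta)=t^2|f_\zeta'(\lambda+t)|+O(t^4)&=\tfrac12A(\lambda)|\xi_1'(\lambda)|\,|t|^3+O(t^4)\\
&=\Theta(\xi)|\zeta_1-\xi_1|^3+O(|\zeta_1-\xi_1|^4).
\end{align*}
The errors are locally uniform in $\xi$. The theorem now follows from \eqref{conv}, the homogeneity of $J_\xi$, and Theorem \ref{th:main}.
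\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lil}]
Constants may now depend on $\xi$. Let
\[
\phi(N)=\Theta(\xi)^{-1/3}N^{2/3}(\log\log N)^{1/3},
\]
and fix a small $\gamma>0$. We write the argument for the plus sign; the other sign is symmetric. Since $|Y_N|\le N$, Theorem \ref{th:unif} gives, locally uniformly in $\xi$,
\begin{equation}\label{cubic}
\bfP^\xi\{|Y_N|\ge r\}\le Ce^{-cr^3/N^2}\qquad\text{for all $N\ge1$ and $r\ge0$.}
\end{equation}

\emph{Upper bound.}
In a fixed environment, two walks started on the same antidiagonal can be coupled so that their order is preserved. With the Markov property and shift invariance, this gives for deterministic $l$
\begin{equation}\label{restart}
\bfP^\xi\{Y_m\le l,\ Y_{m+k}>l+r\}\le\bfP^\xi\{Y_k>r\}.
\end{equation}
Consider the dyadic partitions of $[m,m+2^i]$ into $2^j$ pieces, for $0\le j\le i$. At level $j$ raise the threshold by $r2^{-j/3}/5$. These amounts sum to less than $r$. Applying \eqref{restart} and \eqref{cubic} at the first level whose threshold is exceeded, we get for $r^3\ge4^i$
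\begin{equation}\label{max}
\bfP^\xi\Bigl\{Y_m\le l,\ \max_{k\le2^i}Y_{m+k}>l+r\Bigr\}\le\sum_{j\ge0}C2^je^{-c2^jr^3/4^i}\le Ce^{-cr^3/4^i}.
\end{equation}
Let $N_k=\lfloor(1+\eta)^k\rfloor$. By Theorem \ref{th:mdp}, the probabilities of $\{Y_{N_k}>(1+\gamma)\phi(N_k)\}$ are summable. Apply \eqref{max} with $m=N_k$, $l=(1+\gamma)\phi(N_k)$, $r=\gamma\phi(N_k)$ and $N_{k+1}-N_k\le2^i\le3\eta N_k$. The bound is summable if $\eta$ is small. By the Borel--Cantelli lemma, $\limsup Y_N/\phi(N)\le1+2\gamma$. The same holds for $-Y_N$.

\smallskip
\emph{Lower bound.}
For large $k$ put
\[
T_k=\lfloor e^{k^{1+\gamma}}\rfloor,\qquad M_k=T_{k+1}-T_k,\qquad N_k=\lfloor M_k/k^6\rfloor,\qquad\varepsilon_k=kM_k^{-1/3}.
\]
Then $T_k=o(N_k)$, $\varepsilon_kN_k=o(N_k^{2/3})$ and $\log\log N_k\sim(1+\gamma)\log k$. Let $x^k$ be the point at time $T_k$ with first coordinate $\lfloor T_k\xi_1-2\phi(T_k)\rfloor$. For a walk from $x^k$, let $S_j$ be the number of $e_1$-steps among its first $j$ steps. Define
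\[
A_k=\{S_{N_k}\ge N_k\xi_1+(1-\gamma)\phi(N_k)\}.
\]

Let $Q_k$ be the quenched law of the first $M_k$ steps of the Doob-transformed walk from $x^k$. It is $P^\w_{x^k}$ weighted by $e^{-B^\xi_{0,x}}$ at the endpoint $x$. The ratios of these terminal weights are functions of the environment at times $T_{k+1}$ and later. Define $Q_k'$ from the same $\w$ with new terminal weights. These are independent of $\w$ and over $k$, and have the law that belongs to the velocity $\xi^k$ with $\xi_1^k=\xi_1-2\varepsilon_k$.

The variables $Q_k'(A_k)$ are independent and bounded. Their means are $\bfP^{\xi^k}$-probabilities, so the uniformity in Theorem \ref{th:mdp} gives
\[
\E\,Q_k'(A_k)=k^{-(1+\gamma)(1-\gamma)^3+o(1)}.
\]
These means are not summable. Hence $\sum_kQ_k'(A_k)=\infty$ almost surely.

Given $S_{M_k}=j$, both $Q_k$ and $Q_k'$ are the same bridge of $P^\w_{x^k}$. The bridge probability $g_k(j)$ of $A_k$ is nondecreasing in $j$. Indeed, run backward in time, all these bridges are nearest-neighbor Markov chains with the same transition probabilities, so they can be coupled in order. With $j_k=\lfloor M_k(\xi_1-\varepsilon_k)\rfloor$ we obtain
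\[
Q_k(A_k)\ge g_k(j_k)-Q_k(S_{M_k}<j_k)\ge Q_k'(A_k)-Q_k'(S_{M_k}>j_k)-Q_k(S_{M_k}<j_k).
\]
By \eqref{cubic}, the last two terms have means at most $Ce^{-ck^3}$. Therefore $\sum_kQ_k(A_k)=\infty$ for almost every $\w$.

Fix such an $\w$ for which the upper bound also holds. Consider the walk from the origin and the events
\[
A_k^*=\{X_{T_k+N_k}\cdot e_1\ge x^k\cdot e_1+N_k\xi_1+(1-\gamma)\phi(N_k)\}.
\]
The event $A_k^*$ is determined by time $T_{k+1}$. By the upper bound for $-Y_N$, eventually $X_{T_k}\cdot e_1\ge x^k\cdot e_1$. When this holds, the conditional probability of $A_k^*$ given the walk up to time $T_k$ is at least $Q_k(A_k)$. By L\'evy's conditional Borel--Cantelli lemma, $A_k^*$ occurs infinitely often. Since $\phi(T_k)=o(\phi(N_k))$, we get $\limsup Y_N/\phi(N)\ge1-\gamma$. Now let $\gamma\to0$.
\end{proof}

\appendix

\section{Estimates for the rate function}\label{app}

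The functions $u'$, $-v'$ and $-s'$ are continuous and strictly positive on $(0,\infty)$. For $-s'$ this is shown in the proof of Lemma 2.6 of \cite{BRS}. As $z\to0$, the difference $\psi_1(z)-z^{-2}$ is smooth. As $z\to\infty$, for fixed $c_1<c_2$,
\[
\psi_1(z+c_1)-\psi_1(z+c_2)=\frac{c_2-c_1}{z^2}\Bigl(1-\frac{c_1+c_2-1}z+O(z^{-2})\Bigr),
\]
and this expansion may be differentiated. Thus $s'(z)\sim-2/z$ at $0$ and $s'(z)\sim-\sigma/z^2$ at $\infty$. It follows that on all of $(0,\infty)$,
\begin{equation}\label{A1}
u'(z)\asymp(1+z)^{-2},\qquad-v'(z)\asymp z^{-2},\qquad-s'(z)\asymp\frac1{z(1+z)}.
\end{equation}
Integration, with $u(\infty)=v(\infty)=0$, gives
\begin{equation}\label{A2}
-u(z)\asymp\frac1{1+z},\qquad v(z)\asymp\frac1z,\qquad|s(z)-s(z')|\asymp\Bigl|\log\frac z{1+z}-\log\frac{z'}{1+z'}\Bigr|.
\end{equation}
In particular,
\begin{equation}\label{A3}
1\wedge\bigl(s(z)-\log(\alpha/\beta)\bigr)\asymp\frac1{1+z}\qquad\text{and}\qquad h\asymp\frac1{1+\lambda}.
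\end{equation}
We also use the identity
\begin{equation}\label{A4}
f_y'(z)=b\,|v'(z)|\,\bigl(e^{s_y-s(z)}-1\bigr).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lm:scale}]
\emph{Admissible points.}
Let $z$ be admissible. By \eqref{A2}, $z/(1+z)=\ell e^{O(d)}$. Hence $z/(1+z)\asymp\ell$ and $(1+z)^{-2}\lesssim h^2+d$. By \eqref{A1}, $a\asymp b\varrho(z)\asymp b/\ell^2$, and
\begin{equation}\label{A5}
au'(z)\asymp b|v'(z)|\asymp\frac b\ell\,|s'(z)|,\qquad|s'(z)|\lesssim\frac{h^2+d}\ell .
\end{equation}
By \eqref{A4},
\begin{equation}\label{A6}
|f_y'(z)|\asymp\frac b\ell\,|s(z)-s_y|\,|s'(z)| .
\end{equation}
Also, $|s'|$ has comparable values at any two admissible points within distance $2$ of each other.

We show below that (b) holds, that $J\asymp n\Lambda$, and that
\begin{equation}\label{A7}
n\asymp1\wedge d\lambda(1+\lambda).
\end{equation}
Treating $\lambda\le1$ and $\lambda\ge1$ separately, \eqref{A7} is equivalent to $n\asymp\ell d/(h^2+d)$. Part (a) follows, and with it $\delta^2\asymp bd(h^2+d)/\ell^2$. Part (c) then follows from \eqref{A5} and \eqref{A6}. Note also that \eqref{A7} forces $\ell\asymp1$ when $n=1$.

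\smallskip
\emph{The case $a/b\le\alpha/\beta$.}
Here $d\ge s(\lambda)-\log(\alpha/\beta)$. So all $z\ge\lambda$ are admissible, $\lambda\gtrsim1$ and $h\lesssim d$. This gives (b) and \eqref{A7}. Moreover,
\[
\log\frac{p_1(\lambda)}{p_2(\lambda)}-\log\frac\alpha\beta=\log\Bigl(1+\frac\sigma\lambda\Bigr)\asymp s(\lambda)-\log\frac\alpha\beta .
\]
Thus $y/|y|$ and $p(\lambda)$ lie in a compact subset of $\riU$, at a distance of order $d$ from each other. Hence $J=\cH(y\,|\,p(\lambda))\asymp bd^2\asymp\Lambda$ and $|\nabla J|\lesssim d$. The latter bound is (d).

\smallskip
\emph{The case $a/b>\alpha/\beta$.}
Let $z_0\in(\mu,\mu+n)$ solve $s(z_0)=s_y$. All points between $\lambda$ and $z_0$ are admissible. So for the admissibility claim in (b), only the far endpoint of $[\mu,\mu+n]$ needs attention.

In the north case, $s(\mu)-s(\mu+n)\lesssim s(\lambda)-s(\lambda+n)\le d$ by \eqref{A1}. In the east case put $D=s(\mu)-s_y$. For $z\le\lambda$ we have $|v'(z)|\gtrsim|s'(z)|/\ell$. So \eqref{A4} and \eqref{A6} give
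\[
\frac b\ell\,(D\wedge D^2)\lesssim f_y(\mu)-f_y(z_0)\le f_y(\lambda)-f_y(z_0)\lesssim\frac{bd^2}\ell .
\]
Thus $D\lesssim d$. These constants do not depend on $L$, so the far endpoint is admissible for large $L$.

If $n<1$, the interval from $\lambda$ to $2\lambda'-\lambda$ has length $2n$, consists of admissible points, and contains $z_0$. Hence $n|s'(\lambda)|\asymp d$ and $s(\mu)-s(\mu+n)\asymp d$. If $n=1$, then $|s'(\lambda)|\lesssim|s(\lambda')-s(\lambda)|\le d$. This proves (b) and \eqref{A7}.

Next write \eqref{J2} as a sum of three nonnegative terms,
\[
J=\int_I\bigl(f_y-f_y(\lambda')\bigr)+n\bigl(f_y(\lambda')-f^*\bigr)+\int_\mu^{\mu+n}(f^*-f_y).
\]
They correspond to three consecutive intervals: $I$, the gap between $I$ and $[\mu,\mu+n]$, and $[\mu,\mu+n]$ itself. By \eqref{A6}, each term is $O(n\Lambda)$. On at least one of the three intervals $s$ varies by $d/3$ or more, and by \eqref{A6} the corresponding term is at least $cn\Lambda$. Hence $J\asymp n\Lambda$.

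Finally, $n$ and $\mu$ are continuous and piecewise smooth in $y$. The right-hand side of \eqref{J2} has vanishing derivative in $\mu$. When $n<1$, its derivative in $n$ is $f_y(\lambda')-f^*=0$. Therefore
\[
\partial_aJ=\int_Iu-\int_\mu^{\mu+n}u,\qquad\partial_bJ=\int_Iv-\int_\mu^{\mu+n}v .
\]
By \eqref{A5}, $a|\partial_aJ|+b|\partial_bJ|\lesssim nbd/\ell\asymp J/d$. This is (d).
\end{proof}

\end{document}
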